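# Cuts in the spectrum of ultraproducts of finite cardinals, and the Eklof–Shelah problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $D$ be a regular ultrafilter on an infinite set $I$. For $a\in\mathbb N^I/D$, let $\|a\|=|\prod_s a(s)/D|$ be the number of predecessors of $a$. The *spectrum* $\operatorname{upf}(D)$ is the set of infinite values of $\|a\|$. For $\lambda$ in the spectrum, $A_\lambda=\{a:\|a\|=\lambda\}$ is a convex set. We write $\mathfrak c=2^{\aleph_0}$.

### Previous results

Keisler [Ke] asked which spectra occur. Every spectrum has maximum $2^{|I|}$, and Shelah [S70] proved that its members satisfy $\lambda^{\aleph_0}=\lambda$. Call a set of infinite cardinals with these two properties *admissible*.

Shelah [S90, VI.3] realized the finite admissible sets and showed how to prescribe the coinitiality of the first class. Koppelberg [Ko] realized the admissible sets closed under countable products. The main theorem of [S18] states that every admissible set is a spectrum. That paper leaves three questions, which to my knowledge have remained open.

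* **Question 0.3**, due to Shelah [S72] and independently Eklof [Ek]; see also [KP]. If $a_0>a_1>\cdots$ and $\|a_n\|\ge\mu$ for all $n$, must some lower bound $a$ of the sequence satisfy $\|a\|\geq\mu$?
* **Question 0.4.** What are the possible coinitialities and cofinalities of the classes $A_\lambda$?
* **Question 0.5.** Can $\|a\|$ and $\|2^a\|$ be given different prescribed values, under a hypothesis on tree powers?

### New results

A *prescription* is an admissible set $\mathcal C$ together with infinite regular cardinals $\theta_\lambda,\partial_\lambda$ for $\lambda\in\mathcal C$. It is *realized* by $D$ if $\operatorname{upf}(D)=\mathcal C$ and each $A_\lambda$ has coinitiality $\theta_\lambda$ and cofinality $\partial_\lambda$. Put
$$\lambda_0=\min\mathcal C,\qquad \lambda_*=2^{|I|},\qquad \theta=\theta_{\lambda_0}.$$
For $\lambda>\lambda_0$, put $\delta_\lambda=\partial_\mu$ if $\lambda$ has an immediate predecessor $\mu$ in $\mathcal C$, and $\delta_\lambda=\operatorname{cf}(\mathcal C\cap\lambda)$ otherwise.

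For regular $\kappa$, let $\operatorname{Tr}(\mu,\kappa,\lambda)$ say that there is $\Lambda\subseteq{}^\kappa\mu$ of size $\lambda$ whose members have altogether at most $\mu$ proper initial segments. Equivalently, some tree with at most $\mu$ nodes has at least $\lambda$ branches of length $\kappa$. Consider the following conditions.

* **(C1)** $\theta_\lambda\le\lambda$ and $\partial_\lambda\le\lambda^+$ for all $\lambda$, and $\theta>\omega$.
* **(C2)** For $\lambda>\lambda_0$, if one of $\delta_\lambda,\theta_\lambda$ is $\omega$, then the other is $\theta$.
* **(C3)** If $\theta_\lambda=\omega$ and $\mu$ is the immediate predecessor of $\lambda$, then $\operatorname{Tr}(\mu,\theta,\lambda)$.
* **(C4)** $\partial_{\lambda_*}=\operatorname{cf}(\mathbb N^I/E)$ for some regular ultrafilter $E$ on $I$.

Condition (C4) says only that the top cofinality is a value that occurs at all.

Call a pair $(X,\mu)$ *tame* if at least one of the following holds.

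* **(T1)** $|X|\le\mu^+$.
* **(T2)** $\mu\ge2^{\mathfrak c}$.
* **(T3)** $X$ has a cofinal Kurepa family, that is, a cofinal $\mathcal K\subseteq[X]^{\le\omega}$ with only countably many traces on each countable set.

Call $\mathcal C$ tame if $(\mathcal C,\lambda_0)$ is. If $0^\dagger$ does not exist, then (T3) holds for every $X$ ([To, §7.6], [Br, Theorem 2.4]), so every $\mathcal C$ is tame.

**Theorem A.**

1. *Every prescription realized by a regular ultrafilter satisfies (C1)–(C4).*
2. *Suppose a prescription satisfies (C1)–(C4), $\mathcal C$ is tame, and every $\lambda$ with $\theta_\lambda=\omega$ has an immediate predecessor in $\mathcal C$. Then it is realized by a regular ultrafilter on $I$.*

For countable $\mathcal C$ the extra hypotheses in part 2 are automatic, by (T1), (C1) and (C2). So Theorem A **answers Question 0.4 in ZFC for all countable spectra**, and hence for all regular ultrafilters on $I$ when $2^{|I|}<\aleph_{\omega_1}$.

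**Theorem B (ZFC).** *The Eklof–Shelah question has a negative answer. A regular counterexample exists on $I$ if and only if $2^{|I|}>\mathfrak c$.*

**Theorem C (ZFC).** *Let $\aleph_0\le\mu=\mu^{\aleph_0}\le\lambda=\lambda^{\aleph_0}\le2^{|I|}$, and assume $\operatorname{Tr}(\mu,\kappa,\lambda)$ for some regular $\kappa$. Let $g:\mathbb N\to\mathbb N$ eventually dominate every polynomial. Then there are a regular ultrafilter $D$ on $I$ and $a\in\mathbb N^I/D$ with $\|a\|=\mu$ and $\|g(a)\|=\lambda$.*

This answers Question 0.5 when the larger cardinal is at most the number of branches of a tree of the smaller size. Some such bound is needed, since $\|2^a\|\le2^{\|a\|}$. Polynomial growth would not suffice, since $\|a^k\|=\|a\|$.

If $2^{<\mu}=\mu$, then $\operatorname{Tr}(\mu,\operatorname{cf}\mu,2^\mu)$ holds. For such $\mu$, and so for all $\mu$ under GCH, Theorem C determines exactly the possible pairs $(\|a\|,\|2^a\|)$.

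### Scope and credits

Theorem A(2) does not cover untame spectra, or countable coinitiality at a limit point of $\mathcal C$.

I do not use the main theorem of [S18], because its step at limits of countable cofinality appears to have a gap. Step $(*)_4$ in the proof of Claim 1.16 there extends each projection $\pi_n$ so that all the truth values of "$g_\varepsilon\ne g_\zeta$" go to $1$. Below the piece $a_\ell$ of the partition used there, the $g_\varepsilon$ take only $\ell+1$ values. This forces $\pi_n(a_\ell)=0$, whereas $\pi_n(a_\ell)=a_\ell$ for large $n$. Theorem A includes an independent proof of that theorem for tame spectra.

The translation argument in Lemma 1 adapts van Douwen's embedding of $P$-spaces into extremally disconnected spaces (see [vM]). The use of sums of ultrafilters for this problem goes back to [Ke]. The duplication argument in §7 is in the tradition of Shelah's two-cardinal theorem [S75] and of Paris–Mills [PM], which concern general models rather than ultrapowers; see also [Mi].

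We use the following standard fact. If $\mu=\mu^{\aleph_0}$ is infinite and $\kappa$ is least with $\mu^\kappa>\mu$, then
$$\kappa\text{ is regular},\qquad \omega<\kappa\le\mu,\qquad \mu^{<\kappa}=\mu,\qquad \operatorname{Tr}(\mu,\kappa,\mu^+).\tag{1}$$

## 2. Proof of Theorem A(1)

Let $M=\mathbb N^I/D$. The bounds in (C1) hold because every member of $A_\lambda$ has exactly $\lambda$ predecessors. The cardinal $\theta$ is the coinitiality of $M\setminus\mathbb N$, which is uncountable by $\aleph_1$-saturation. For (C4), take $E=D$.

Given representatives of elements $a_n\in M$ for $n<\omega$, define $a_k$ for all $k\in M$ by $a_k(s)=a_{k(s)}(s)$. Suppose $(a_n)$ is strictly increasing. By overspill, $k\mapsto a_k$ is strictly increasing on some nonstandard interval $[0,\ell]$. By overspill again, the $a_k$ with $k\le \ell$ nonstandard are coinitial among the upper bounds of $(a_n)$. So these upper bounds have coinitiality $\theta$.

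Symmetrically, the lower bounds of a strictly decreasing sequence have cofinality $\theta$. Since $\{a:\|a\|<\lambda\}$ has cofinality $\delta_\lambda$, this proves (C2).

For (C3), choose $(a_n)$ coinitial in $A_\lambda$ with $a_{n+1}^2\le a_n$. This is possible because $\|a^2\|=\|a\|$ for nonstandard $a$. For each $n$ choose distinct $c^\zeta_n<a_n$ for $\zeta<\lambda$, with representatives satisfying these inequalities at every coordinate.

Choose $(h_i)_{i<\theta}$ decreasing and coinitial in $M\setminus\mathbb N$, with $h_0$ so small that $2\le a_{k+1}$ and $a_{k+1}^2\le a_k$ for all $k\le h_0$. Let $\eta_\zeta(i)$ be the internal sequence $\langle c_k^\zeta:h_i\le k\le h_0\rangle$. It belongs to an internal set, independent of $\zeta$, of internal size
$$\prod_{k=h_i}^{h_0}a_k\le a_{h_i}^2 .$$
As $a_{h_i}$ lies below $A_\lambda$, there are at most $\mu$ possible values of $\eta_\zeta(i)$. Moreover $\eta_\zeta(i)$ determines $\eta_\zeta{\restriction}i$, and $\theta\le\mu$.

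If $\zeta\ne\zeta'$, overspill gives $c^\zeta_k\ne c^{\zeta'}_k$ for some nonstandard $k\le h_0$, so $\eta_\zeta\ne\eta_{\zeta'}$. Thus the $\eta_\zeta$ witness $\operatorname{Tr}(\mu,\theta,\lambda)$. ∎

## 3. Blocks

A *block* is a triple $\mathbf Y=(Y,\mathcal F,V)$, where $V$ is an ultrafilter on $Y$ and $\emptyset\ne\mathcal F\subseteq\mathbb N^Y$ satisfies:

* $g\circ f\in\mathcal F$ for all $f\in\mathcal F$ and $g:\mathbb N\to\mathbb N$;
* any countably many members of $\mathcal F$ are functions of a single member.

A map from $Y$ to any set is *observable* if it is a function of a member of $\mathcal F$. Thus **every function of countably many observables is observable**.

Let $N(\mathbf Y)=\mathcal F/V$, a linear order with initial segment $\mathbb N$. Its cardinality is the *size* of $\mathbf Y$, and $\|a\|$ again counts predecessors. "Almost every" (a.e.) refers to the relevant ultrafilter. The sets involved need not be observable.

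Write $\mathbb N^{(X)}$ for the set of finitely supported functions $X\to\mathbb N$. We use two basic blocks.

* $\mathbf U=(\mathbb N,\mathbb N^{\mathbb N},\mathcal U)$, for a fixed nonprincipal ultrafilter $\mathcal U$. It has size $\mathfrak c$.
* For infinite $\lambda=\lambda^{\aleph_0}$, the block $\mathbf R_\lambda$ lives on $\mathbb N^{(\lambda)}$. Its observables are the functions of countably many coordinates. Its ultrafilter is any one for which each two coordinates differ a.e. It has size $\lambda$.

**Lemma 1.** *Let $\mathbf Y$ have size at most $2^{|I|}$, and let $E$ be a regular ultrafilter on $I$. There is a regular ultrafilter $D$ on $I$ such that $\operatorname{cf}(\mathbb N^I/D)=\operatorname{cf}(\mathbb N^I/E)$ and $N(\mathbf Y)$ is isomorphic to an initial segment of $\mathbb N^I/D$. The isomorphism commutes with every $g:\mathbb N\to\mathbb N$.*

*Proof.* Let $X\subseteq\mathcal F$ be a set of representatives modulo $V$. Give $\mathbb Z^X$ the product topology, and put $e(y)=(f(y))_{f\in X}\in\mathbb Z^X$. By the Hewitt–Marczewski–Pondiczery theorem there is $d:I\to\mathbb Z^X$ with dense range.

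Let $\mathbb B$ be the complete Boolean algebra of regular open subsets of $\mathbb Z^X$. By the countable chain condition, each member of $\mathbb B$ depends on countably many coordinates. The homomorphism $C\mapsto d^{-1}(C)$ is injective on clopen sets. So Sikorski's extension theorem gives a homomorphism $\pi:\mathcal P(I)\to\mathbb B$ with $\pi(d^{-1}(C))=C$ for all clopen $C$.

Fix an ultrafilter $\mathcal Q$ on $\mathbb B$ containing all clopen neighbourhoods of $0$. Using translation in the group $\mathbb Z^X$, define ultrafilters on $I$ by
$$D_y=\{A:\pi(A)-e(y)\in\mathcal Q\},\qquad D'=\{A:A\in D_y\text{ for $V$-a.e. }y\}.$$

For $h:I\to\mathbb N$ put $\hat h(y)=\lim_{D_y}h\in\mathbb N\cup\{\infty\}$. The sets $\pi(h^{-1}\{n\})$ all depend on one countable set of coordinates, and $\hat h(y)$ depends only on those coordinates of $e(y)$. So $\hat h$ is observable. Every $f\in X$ equals $\hat h$ for $h(i)=|d(i)(f)|$.

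If $\hat h$ is finite a.e., then for every $h'$,
$$h'\le h\pmod{D'}\iff \hat h'\le\hat h\pmod V.$$
Hence the classes of such $h$ form an initial segment of $\mathbb N^I/D'$, and $h\mapsto\hat h$ maps it isomorphically onto $N(\mathbf Y)$. This map commutes with every $g$.

Finally let $D=D'\otimes E$, transported from $I\times I$ to $I$. It projects onto $E$, so it is regular. Its ultrapower is $(\mathbb N^I/E)^I/D'$, which has $\mathbb N^I/D'$ as an initial segment. Since $E$ is regular, any $|I|$ elements of $\mathbb N^I/E$ are bounded. So the diagonal copy of $\mathbb N^I/E$ is cofinal in this ultrapower. ∎

## 4. Fine ultrafilters of small size

An ultrafilter $\mathcal E$ on $[X]^{<\omega}$ is *fine* if each $x\in X$ belongs to a.e. $u$. We regard it as a block whose observables are the functions of $u\cap S$, for countable $S\subseteq X$. For a set $S$ of sequences, write $S|j=\{\eta{\restriction}j:\eta\in S\}$.

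**Lemma 2.** *For $\Lambda\subseteq{}^\kappa\mu$ there is a fine ultrafilter $\mathcal E_\Lambda$ on $[\Lambda]^{<\omega}$ such that, for each $S\subseteq\Lambda$ and $j<\kappa$, a.e. $u$ satisfies*
$$(u\cap S)|j=(u|j)\cap(S|j).\tag{2}$$

*Proof.* It suffices to enlarge a given finite $u$ so that (2) holds for finitely many given pairs $(S,j)$. Treat the pairs in nondecreasing order of $j$. At $(S,j)$, add to $u$ one member of $S$ extending each node of $(u|j)\cap(S|j)$. This secures (2) for $(S,j)$. It does not change $u|j'$ for $j'\le j$, so the earlier instances persist. ∎

**Lemma 3.** *If $\mu=\mu^{\aleph_0}$ is infinite and $(X,\mu)$ is tame, then some fine ultrafilter on $[X]^{<\omega}$ is a block of size at most $\mu$.*

*Proof.* Assume (T1). Take $\kappa$ as in (1), identify $X$ with some $\Lambda\subseteq{}^\kappa\mu$, and use $\mathcal E_\Lambda$. Given a countable $S$, choose $j<\kappa$ such that restriction to $j$ is injective on $S$. By (2), every function of $u\cap S$ agrees a.e. with a function of $(u|j)\cap(S|j)$. There are at most $\mu$ choices for $j$, for the countable set $S|j$, and for that function.

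Under (T2), let $\mathcal K=[X]^{\le\omega}$ and $\nu=\mathfrak c$. Under (T3), let $\mathcal K$ be the Kurepa family and $\nu=\omega$. In both cases $2^\nu\le\mu$, and $\mathcal K$ has at most $\nu$ traces on each countable set. Let $G$ be a countably incomplete $\nu^+$-good ultrafilter on $\nu$. Its ultrapowers in countable languages are $\nu^+$-saturated [CK, §6.1].

Along a well-ordering of $\mathcal K$, we choose functions $u_S:\nu\to[S]^{<\omega}$ so that each of the following statements holds $G$-a.e.:
$$x\in u_S\quad(x\in S),\qquad\qquad u_S\cap S'=u_{S'}\cap S\quad(S'\text{ earlier than }S).$$
These requirements imply, for any $S_1,\dots,S_k$ already treated, that
$$v=\textstyle\bigcup_l u_{S_l}\quad\text{satisfies}\quad v\cap S_l=u_{S_l}\ \ G\text{-a.e., for each }l.\tag{3}$$

At stage $S$, two earlier sets with the same trace on $S$ impose the same requirement modulo $G$. So there are at most $\nu$ requirements. By (3), finitely many of them are met by $(v\cap S)\cup F$ for a suitable finite $F\subseteq S$. Saturation of the ultrapower of $(\mathcal P(S),\cap,[S]^{<\omega})$ now supplies $u_S$.

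Consider the sets $\{u:u\cap S\in Z\}$, where $S\in\mathcal K$, $Z\subseteq[S]^{<\omega}$, and $u_S\in Z$ holds $G$-a.e. By (3) they extend to an ultrafilter $\mathcal E$, which is fine.

Suppose $g\circ u_S=g'\circ u_{S'}$ modulo $G$. Passing to a member of $\mathcal K$ containing $S\cup S'$, we get $g(u\cap S)=g'(u\cap S')$ modulo $\mathcal E$. So $\mathcal E$ has size at most $|\mathbb N^\nu/G|\le\mu$. ∎

## 5. Two products

Suppose the sets $Y_p$, for $p\in P$, carry families $\mathcal F_p$ as in the definition of a block. Let $\bigoplus_pY_p$ be the set of finite partial functions $y$ on $P$ with $y(p)\in Y_p$. A *reading with support $S$* is a map
$$y\mapsto\langle f_p(y(p)):p\in S\cap\operatorname{dom}y\rangle,\qquad S\subseteq P\text{ countable},\quad f_p\in\mathcal F_p.$$
Its values lie in the countable set of finite partial maps $S\to\mathbb N$. Countably many readings are functions of a single reading. Numerical expressions such as $f(y(p))$ are taken to be $0$ where undefined.

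**Lemma 4 (reverse iteration).** *Let $\mathbf Y=(Y,\mathcal F,V)$ have size $\lambda=\lambda^{\aleph_0}$, let $x\in\mathcal F$ be nonstandard, and let $\omega<\kappa=\operatorname{cf}\kappa\le\lambda$. On $\Omega=\bigoplus_{i<\kappa}Y$ put*
$$H_i(s)=\max\bigl(\{0\}\cup\{x(s(k)):i\le k\in\operatorname{dom}s\}\bigr).$$
*There is a block on $\Omega$ of size $\lambda$, in which all readings and all $H_i$ are observable, such that:*

(a) *For each $i$, a.e. $s$ satisfies $i\in\operatorname{dom}s$ and $H_i(s)=x(s(i))$.*

(b) *Given $B_i\in V$ for $i<\kappa$, a.e. $s$ satisfies $s(i)\in B_i$ simultaneously for all $i\in\operatorname{dom}s$.*

(c) *The $H_i$ are strictly decreasing and coinitial in the nonstandard part, and every nonstandard element has $\lambda$ predecessors.*

*Proof.* The observables are the functions of a reading with some support $S$ together with $\langle H_i:i\in S\rangle$. The latter has countable range, since there are only countably many nonincreasing maps from a countable well-order to $\mathbb N$.

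Define ultrafilters $W_k$ on $\bigoplus_{i<k}Y$ for $k\le\kappa$, starting with the trivial $W_0$. Put $A\in W_{k+1}$ if and only if
$$\text{for $V$-a.e. }y,\ \text{ for $W_k$-a.e. }s,\quad s\cup\{(k,y)\}\in A.$$
At a limit $k$, take the limit of the $W_l$, $l<k$, along an ultrafilter on $k$ containing all final segments. The block uses $W_\kappa$.

Induction on $k$ shows that restriction maps $W_k$ to $W_l$ for $l<k$, and that (b) holds for $W_k$. It also shows that $x\circ s$ is a.e. strictly decreasing; at a successor step, apply (b) to $\{y':x(y')>x(y)\}$. This gives (a), (b) and the strict decrease of the $H_i$.

By (b), all the functions in a reading can be replaced simultaneously by fixed representatives modulo $V$. So the size is at most $\kappa^{\aleph_0}\lambda^{\aleph_0}\mathfrak c=\lambda$.

Let $t$ be a nonstandard observable with support $S$, and choose $i<\kappa$ with $S\subseteq i$. Then $t(s)=t(s{\restriction}(i+1))$ a.e. By the definition of $W_{i+2}$, we have $f(s(i+1))<t(s)$ a.e. for each $f\in\mathcal F$. This puts $\lambda$ distinct elements below $t$, including $H_{i+1}$. ∎

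### Scheduled products

Fix a *base* block on a set $\Omega$, and pairs $(Y_p,\mathcal F_p)$ indexed by a set $P$ of *packets*. For each $s\in\Omega$, suppose we are given a finite sequence $\sigma(s)$ of distinct packets, called the *schedule*, and ultrafilters $V_{p,s}$ on $Y_p$. Assume:

* **(L1)** For countable $S\subseteq P$, the subsequence $\sigma(s)\cap S$ is an observable function of $s$.
* **(L2)** For $f\in\mathcal F_p$, the image ultrafilter $f(V_{p,s})$ is an observable function of $s$.

If $V_{p,s}$ does not depend on $s$, we say that $p$ *carries* the corresponding block. Then (L2) is automatic for $p$.

The *scheduled product* is the following block on $\Omega\times\bigoplus_pY_p$. Its observables are the functions of a base observable together with a reading. A set $A$ is in its ultrafilter if and only if, writing $\sigma(s)=(p_1,\dots,p_k)$,
$$\text{for a.e. }s,\ \text{for $V_{p_1,s}$-a.e. }y(p_1),\ \dots,\ \text{for $V_{p_k,s}$-a.e. }y(p_k),\quad (s,y)\in A.$$
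Here $\operatorname{dom}y=\{p_1,\dots,p_k\}$. Let $N$ be the associated linear order.

A *stop* $\tau$ assigns to each $s$ an initial segment $\tau(s)$ of $\sigma(s)$, and is also required to satisfy (L1). Let $N_\tau\subseteq N$ consist of the classes of observables $t$ with $t(s,y)=t(s,y{\restriction}\tau(s))$. In particular, $N_\emptyset$ is the order of the base.

**Lemma 5.** *Let $\tau$ be a stop, and let $\lambda=\lambda^{\aleph_0}$ be infinite.*

(a) *$N_\tau$ is an initial segment of $N$.*

(b) *Suppose the base has size at most $\lambda$, and $\tau(s)\subseteq Q$ a.e., where $|Q|\le\lambda$. Suppose each $p\in Q$ has a set $\mathcal G_p\subseteq\mathcal F_p$ of size at most $\lambda$ with this property: for every $f\in\mathcal F_p$ there is $f'\in\mathcal G_p$ such that $f=f'$ modulo $V_{p,s}$ whenever $p\in\tau(s)$. Then $|N_\tau|\le\lambda$.*

(c) *Suppose the stop $\tau'$ is a.e. $\tau$ followed by one packet $p$, which carries a block $\mathbf Y$. Embed $N(\mathbf Y)$ in $N_{\tau'}$ by $f\mapsto f(y(p))$. Then its nonstandard elements lie above $N_\tau$, and:*

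* *If $N(\mathbf Y)\setminus\mathbb N$ has uncountable coinitiality, it is coinitial in $N\setminus N_\tau$.*
* *If $N(\mathbf Y)$ has uncountable cofinality, it is cofinal in $N_{\tau'}$.*
* *If $|N_\tau|\le\lambda$ and $e$ has at most $\lambda$ predecessors in $N(\mathbf Y)$, then $e$ has at most $\lambda$ predecessors in $N$.*

*Proof.* Write an observable as $t=g(f_0(s),\rho(y))$, where $f_0$ is an $\mathbb N$-valued base observable and the reading $\rho$ uses $(f_p)_{p\in S}$.

(a) Fix $s$ and $y{\restriction}\tau(s)$. Let $t'(s,y)\in\mathbb N\cup\{\infty\}$ be the iterated limit of $t$ over the remaining scheduled packets. Packets outside $S$ do not affect this limit. Hence $t'$ is a function of
$$f_0(s),\quad \sigma(s)\cap S,\quad\tau(s)\cap S,\quad \langle f_p(V_{p,s}):p\in S\rangle,\quad \rho(y),$$
so it is observable.

Suppose $t\le r$ for some $r\in N_\tau$. For a.e. $(s,y{\restriction}\tau(s))$, the function $t$ is a.e. bounded by a constant in the remaining variables, so it is a.e. equal to its finite limit. Thus $t=t'$ a.e., and $t\in N_\tau$.

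(b) Without changing the class of $t(s,y{\restriction}\tau(s))$, we may replace $S$ by $S\cap Q$, each $f_p$ by $f'_p$, and $f_0$ by a fixed representative. The simultaneous replacement is valid because each $\tau(s)$ is finite. As $g$ has countable domain, at most $\lambda^{\aleph_0}\mathfrak c=\lambda$ possibilities remain.

(c) The first assertion is immediate from the order of the quantifiers. Every member of $N_{\tau'}$ has the form $g_r(y(p))$, with $r\in N_\tau$ and $g_n\in\mathcal F_p$ for $n<\omega$: let $r$ code $f_0(s)$ and $\rho(y{\restriction}\tau(s))$. Its class depends only on the class of $r$ and the classes of the $g_n$.

If this element is not in $N_\tau$, then a.e. the value of $r$ is an $n$ for which $g_n$ is nonstandard. So it is at least as large as any common lower bound of the nonstandard $g_n$. Together with (a) for $\tau'$, this proves the first bullet.

Any common upper bound of the $g_n$ bounds the element, which proves the second. If the element is at most $e$, we can replace each $g_n$ by $\min(g_n,e)$. This leaves at most $\lambda\cdot\lambda^{\aleph_0}$ possibilities, which proves the third. ∎

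Write $\mathbf Y\otimes\mathbf Y'$ for the scheduled product with base $\mathbf Y$ and a single packet, always scheduled, carrying $\mathbf Y'$.

**Lemma 6.** *If $\lambda=\lambda^{\aleph_0}$ and $\omega<\partial=\operatorname{cf}\partial\le\lambda^+$, there is a block of size at most $\lambda^+$ whose order has cofinality $\partial$ and whose elements each have at most $\lambda$ predecessors.*

*Proof.* By Lemma 3, take as base a fine ultrafilter on $[\partial]^{<\omega}$ of size at most $\lambda$. Let each $\xi<\partial$ be a packet carrying $\mathbf U$, and let $\sigma(u)$ list $u$ increasingly.

For the stops $\tau_\xi(u)=u\cap\xi$, Lemma 5 shows that the $N_{\tau_\xi}$ are strictly increasing initial segments of size at most $\lambda$. Their union is $N$, because supports are countable. ∎

## 6. Proofs of Theorems A(2) and B

Fix a prescription as in Theorem A(2). Call $\lambda\in\mathcal C\setminus\{\lambda_0\}$ a *ladder point* if $\delta_\lambda=\omega$, a *tree point* if $\theta_\lambda=\omega$, and *ordinary* otherwise. These cases are exclusive by (C1) and (C2). For $\lambda<\lambda_*$, let $\lambda'$ be its successor in $\mathcal C$. We build one scheduled product.

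### The base

By Lemma 3, let $\mathbf E$ be a fine ultrafilter on $[\mathcal C]^{<\omega}$ of size at most $\lambda_0$. By Lemma 5(b), the block $(\mathbf R_{\lambda_0}\otimes\mathbf E)\otimes\mathbf U$ has size $\lambda_0$. We regard its points as triples $(r,u,x)$.

Our base is the reverse iteration of this block of length $\theta$, with respect to the coordinate $x$. Write $s(i)=(r_i,u_i,x_i)$, and let $H_i$ be as in Lemma 4.

### Tree packets

Suppose $\lambda'$ is a tree point, and let $\Lambda\subseteq{}^\theta\lambda$ witness $\operatorname{Tr}(\lambda,\theta,\lambda')$. Write $\eta\sim_j\eta'$ if $\eta{\restriction}j=\eta'{\restriction}j$.

Let $Y$ consist of the functions $c:\Lambda\to\mathbb N$ which, for some $j<\theta$, are constant on $\sim_j$-classes and vanish outside finitely many of them. On a countable $S\subseteq\Lambda$, only countably many different relations $\sim_j$ occur. So there are only countably many restrictions $c{\restriction}S$. Take the functions of such restrictions as the observables. At most $\lambda'$ of them are $\mathbb N$-valued.

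Define an ultrafilter $V_j$ on $Y$ by the following iterated limit. Choose $u$ according to $\mathcal E_\Lambda$. Then choose the values of $c$ on the $\sim_j$-classes meeting $u$, successively in lexicographic order, each according to $\mathcal U$. Put $c=0$ elsewhere.

By (2), for a.e. $u$ the classes meeting both $u$ and $S$ are exactly those meeting $u\cap S$. Their order is the lexicographic order of any representatives. Therefore
$$\text{the image of $V_j$ under $c\mapsto c{\restriction}S$ depends only on }{\sim_j}{\restriction}S.\tag{4}$$

For $n<\omega$, let $j_s(n)=\min\{i<\theta:H_i(s)\le n\}$. The packet $T_{\lambda,n}$ has underlying set $Y$ and, at $s$, the ultrafilter $V_{j_s(n)}$. If $\eta$ and $\eta'$ first differ at $\Delta$, then
$$\eta\sim_{j_s(n)}\eta'\iff H_\Delta(s)\le n.\tag{5}$$
Together, (4) and (5) give (L2).

### The schedule

A *marker* is a packet carrying $\mathbf U$. The *fixed packets* are linearly ordered, first by their *class* $\lambda\in\mathcal C$, and within class $\lambda$ as follows.

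1. If $\lambda$ is ordinary, the class begins with a packet $O_\lambda$. It carries a reverse iteration of $\mathbf R_\lambda$ of length $\theta_\lambda$, with respect to any nonstandard $x$.
2. Next come markers $z_{\lambda,0},z_{\lambda,1},\dots$.
3. If $\lambda<\lambda_*$, the ending depends on $\lambda'$.
   * If $\lambda'$ is a ladder point, nothing follows.
   * If $\lambda'$ is ordinary, one packet $K_\lambda$ follows. It carries the block of Lemma 6 for $\lambda$ and $\partial_\lambda$.
   * If $\lambda'$ is a tree point, the class ends with $\ \dots,T_{\lambda,1},w_{\lambda,1},T_{\lambda,0},w_{\lambda,0}$, where the $w_{\lambda,n}$ are markers.

A fixed packet of class $\lambda$ is scheduled at $s$ when $0\in\operatorname{dom}s$, $\lambda\in u_0$, and its index $n$, if it has one, is at most $x_0$. Thus each fixed packet is scheduled a.e.

For each ladder point $\lambda$, choose an increasing sequence of markers $m_{\lambda,n}$, $n<\omega$, cofinal among the fixed packets of classes below $\lambda$. Add *moving packets* $R_{\lambda,i}$ of class $\lambda$, for $i<\theta$, each carrying $\mathbf R_\lambda$.

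Schedule $R_{\lambda,i}$ when $i\in\operatorname{dom}s$, $\lambda\in u_i$, and $m_{\lambda,x_i}$ is scheduled. Insert it immediately before that marker. Packets inserted before the same marker are arranged according to one fixed linear order.

The subsequence on a countable set of packets is determined by the data $(u_i\cap S',x_i)$, for $i$ in a countable set intersected with $\operatorname{dom}s$, and one countable $S'\subseteq\mathcal C$. So (L1) holds. Stopping just before or just after a fixed packet defines a stop, taken to be empty when that packet is not scheduled.

Let $N$ be the order of the scheduled product. We identify a marker $m$ with the element $y(m)\in N$. Almost everywhere, the values of the scheduled markers strictly increase along the schedule.

The sets $u_i$ ensure the following.

> $(*)$ If $q$ is a fixed packet of class $\lambda$, then a.e. no packet of class greater than $\lambda$ precedes $q$.

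Indeed, for each finite $u\subseteq\mathcal C$ and all sufficiently large $x$, the marker $m_{\nu,x}$ comes after $q$ for every ladder point $\nu\in u$ above $\lambda$. Since $x$ is chosen after $u$, this holds for a.e. $(r,u,x)$. By Lemma 4(b), for a.e. $s$ it holds at all $i\in\operatorname{dom}s$ simultaneously.

### Upper bounds and cofinalities

There are at most $\lambda$ packets of class at most $\lambda$. Apart from $K_\lambda$ and the $T_{\lambda,n}$, each of them either carries a block of size at most $\lambda$ or has $|\mathcal F_p|\le\lambda$. In particular, Lemma 5(b) gives $|N|\le\lambda_*$. Put $J_{\lambda_*}=N$.

For $\lambda<\lambda_*$, we define an initial segment $J_\lambda$ and show that
$$\operatorname{cf}(J_\lambda)=\partial_\lambda,\qquad \|a\|\le\lambda\ \text{ for all }a\in J_\lambda.\tag{6}$$

*Suppose $\lambda'$ is a ladder point.* Let $J_\lambda$ be the downward closure of the $z_{\lambda,n}$. Its cofinality is $\omega=\partial_\lambda$. The size bound follows from $(*)$ and Lemma 5(a,b), stopping after $z_{\lambda,n}$.

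*Suppose $\lambda'$ is ordinary.* Let $\tau$ and $\tau'$ stop just before and just after $K_\lambda$, and put $J_\lambda=N_{\tau'}$. By $(*)$ and Lemma 5(b), $|N_\tau|\le\lambda$. Lemmas 5(c) and 6 give (6).

*Suppose $\lambda'$ is a tree point.* Write $w_n=w_{\lambda,n}$, and put $J_\lambda=\{a:a<w_n\text{ for all }n<\omega\}$. The observables $w_{H_i}$, $i<\theta$, form a strictly increasing sequence in $J_\lambda$.

Given $a\in J_\lambda$, let $k$ be pointwise the largest $n$ such that $w_n$ is scheduled and $a<w_n$. This is a nonstandard observable. The base is an initial segment of $N$, so $H_i\le k$ for some $i$. Hence $a<w_k\le w_{H_i}$. Thus $\operatorname{cf}(J_\lambda)=\theta$, which equals $\partial_\lambda$ by (C2).

Now fix $i$, and let $\tau(s)$ end with $w_{H_i(s)}$, or be empty if that marker is not scheduled. This is a stop, since $H_i$ is observable and there are only countably many $w_n$. By $(*)$ for $q=w_0$, it a.e. contains only packets of class at most $\lambda$.

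If $T_{\lambda,n}\in\tau(s)$, then $n\ge H_i(s)$, so $j_s(n)\le i$. The ultrafilter of this packet then concentrates on functions that are constant on $\sim_i$-classes. So in Lemma 5(b) we may take for $\mathcal G_{T_{\lambda,n}}$ the observables supported on a fixed transversal of $\sim_i$. There are at most $\lambda$ of these. Hence $\|w_{H_i}\|\le|N_\tau|\le\lambda$, which proves (6).

### Lower bounds and coinitialities

Put $J_{<\lambda}=\mathbb N\cup\bigcup_{\nu\in\mathcal C\cap\lambda}J_\nu$, and note that $z_{\lambda,0}\in J_\lambda\setminus J_{<\lambda}$. We show that
$$N\setminus J_{<\lambda}\text{ has coinitiality }\theta_\lambda,\qquad \|a\|\ge\lambda\ \text{ for all }a\notin J_{<\lambda}.\tag{7}$$

*If $\lambda=\lambda_0$,* this follows from Lemma 4(c), since the base is an initial segment.

*Suppose $\lambda$ is ordinary.* Let $\tau$ stop just before $O_\lambda$. We claim that $N_\tau=J_{<\lambda}$. If $\lambda$ has an immediate predecessor $\mu$, this is the definition of $J_\mu$.

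Otherwise $\mathcal C\cap\lambda$ has uncountable cofinality, and clearly $J_{<\lambda}\subseteq N_\tau$. By $(*)$, a.e. all packets in $\tau(s)$ have class below $\lambda$. So a given $a\in N_\tau$ has a representative supported on countably many packets of classes below some $\nu\in\mathcal C\cap\lambda$. These packets precede $z_{\nu,0}$, so $a<z_{\nu,0}$. This proves the claim. Lemmas 4(c) and 5(c) now give (7).

*Suppose $\lambda$ is a tree point,* with immediate predecessor $\mu$. The $w_{\mu,n}$ are strictly decreasing and coinitial in $N\setminus J_\mu$. Fix $n$. Every $H_\Delta$ is nonstandard, so (5) shows that any two coordinates $c(\eta)$ of the packet $T_{\mu,n}$ differ a.e. These coordinates give $\lambda$ distinct elements below $w_{\mu,n}$.

*Suppose $\lambda$ is a ladder point.* The markers $m_n=m_{\lambda,n}$ are cofinal in $J_{<\lambda}$. Given $a\notin J_{<\lambda}$, let $k$ be pointwise the largest $n$ such that $m_0,\dots,m_n$ are scheduled and $m_n<a$. Again $k$ is a nonstandard observable, so $H_i\le k$ for all large $i$.

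For such $i$, a.e. we have $H_i=x_i$ and $\lambda\in u_i$. Thus $R_{\lambda,i}$ is a.e. scheduled before $m_{H_i}$, and it supplies $\lambda$ distinct elements below $m_{H_i}\le m_k<a$. We have also shown that the eventually strictly decreasing sequence $(m_{H_i})_{i<\theta}$ is coinitial above $J_{<\lambda}$. So the coinitiality is $\theta$, which equals $\theta_\lambda$ by (C2).

### Conclusion

By (6) and (7), the nonempty sets $J_\lambda\setminus J_{<\lambda}$ are exactly the infinite size classes of $N$. They have the prescribed coinitialities and, for $\lambda<\lambda_*$, the prescribed cofinalities.

Apply Lemma 1 with the ultrafilter $E$ from (C4). Every element of $\mathbb N^I/D$ above $N$ has $\lambda_*$ predecessors, and the top class has cofinality $\partial_{\lambda_*}$. This proves Theorem A(2). ∎

**Proof of Theorem B.** If $2^{|I|}=\mathfrak c$, every nonstandard element has exactly $\mathfrak c$ predecessors. Every strictly decreasing $\omega$-sequence has a nonstandard lower bound, so there is no counterexample.

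If $2^{|I|}>\mathfrak c$, take $\mathcal C=\{\mathfrak c,\mathfrak c^+,2^{|I|}\}$, and let $\kappa$ be as in (1) for $\mu=\mathfrak c$. Prescribe $\theta_{\mathfrak c}=\partial_{\mathfrak c}=\kappa$ and $\theta_{\mathfrak c^+}=\omega$. Choose $\partial_{\lambda_*}$ according to (C4), and set any remaining values to $\omega_1$. Theorem A realizes this prescription.

A decreasing coinitial sequence $(a_n)$ in $A_{\mathfrak c^+}$ has $\|a_n\|=\mathfrak c^+$ for all $n$, while each of its lower bounds has at most $\mathfrak c$ predecessors. ∎

## 7. Proof of Theorem C

If $\kappa=\omega$, then $\lambda=\mu$, and we may replace $\kappa$ using (1). So assume $\kappa>\omega$, and let $\Lambda$ witness $\operatorname{Tr}(\mu,\kappa,\lambda)$.

Let $Y$ consist of the triples $(a,d,c)$ with $2\le a\in\mathbb N$, $d\in\mathbb N^{(\mu)}$ and $c\in\mathbb N^{(\Lambda)}$. The observables are the functions of $(a,d{\restriction}R,c{\restriction}S)$ for countable $R$ and $S$. There are $\lambda$ of them with values in $\mathbb N$. We seek an ultrafilter for which each of the following requirements holds a.e.

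1. $d(\xi)<a$ and $d(\xi)\ne d(\xi')$, for distinct $\xi,\xi'<\mu$.
2. $c(\eta)<g(a)$ and $c(\eta)\ne c(\eta')$, for distinct $\eta,\eta'\in\Lambda$.
3. The equation
$$t\bigl(a,d{\restriction}R,\langle c(\eta_k)\rangle_{k<\omega}\bigr)=t\bigl(a,d{\restriction}R,\langle c(\eta'_k)\rangle_{k<\omega}\bigr).$$
Here $R\subseteq\mu$ is countable, $t$ is any $\mathbb N$-valued function on $\mathbb N_{\ge2}\times\mathbb N^{(R)}\times\mathbb N^{(\omega)}$ whose value is less than its first argument, and for some *level* $j<\kappa$ the nodes $\eta_k{\restriction}j$ are pairwise distinct and satisfy $\eta_k{\restriction}j=\eta'_k{\restriction}j$.

Suppose we have such an ultrafilter. Then $\|g(a)\|=\lambda$ and $\|a\|\ge\mu$. Every element below $a$ has the form in requirement 3, with distinct $\eta_k$, and these are separated at some level $j<\kappa$. By requirement 3, the element is determined by $R$, $t$ and $\langle\eta_k{\restriction}j\rangle_k$. There are at most $\mu$ such data, so $\|a\|=\mu$. Lemma 1 then finishes the proof.

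It remains to satisfy finitely many requirements at once. By Lemma 2, choose a nonempty finite $u\subseteq\Lambda$ that contains the branches mentioned under 2 and is such that, for each listed equation, its level $j$, and all $k$,
$$\eta_k\in u\iff\eta_k{\restriction}j\in u|j\iff\eta'_k\in u.\tag{8}$$
Choose $j_0<\dots<j_m$ including all the listed levels, with $j_m$ separating $u$. Put $L_l=u|j_l$, and identify $L_m$ with $u$. A *section* $L_l\to L_{l'}$ is a right inverse of restriction.

Fix a large $a$, a function $d$ meeting the listed requirements under 1, and $b=g(a)$. An equation of level $j_l$ colours $b^{L_l}$ with at most $a$ colours, by
$$v\mapsto t\bigl(a,d{\restriction}R,\langle v(\eta_k{\restriction}j_l)\rangle_k\bigr),$$
where $v$ is taken to be $0$ outside $L_l$.

We construct sets $B_l\subseteq b^{L_l}$ that are monochromatic for all the colourings of level $j_l$. Let $B_0$ be a largest joint colour class. Given $B_l$, let $B_{l+1}$ be a largest joint colour class inside
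$$B_l^*=\{v\in b^{L_{l+1}}:v\circ\phi\in B_l\text{ for every section }\phi:L_l\to L_{l+1}\}.$$

The set $B_l^*$ is obtained from $B_l$ by replacing the coordinates, one at a time, by several copies. By Jensen's inequality, replacing one coordinate by $n$ copies turns density $\varepsilon$ into density at least $\varepsilon^n$. Passing to a largest joint colour class loses at most a fixed power of $a$. Hence $B_m$ has density at least $a^{-r}$, with $r$ independent of $a$ and $d$.

The noninjective members of $b^u$ have density at most $|u|^2/b$. For large $a$ we have $g(a)>|u|^2a^r$, so $B_m$ contains an injective $c$. Extend it by $0$ outside $u$. It meets the listed requirements under 2.

Every section $\phi:L_l\to L_m$ is a composite of sections between consecutive levels, so $c\circ\phi\in B_l$. For a listed equation of level $j_l$, extend the partial sections
$$\eta_k{\restriction}j_l\mapsto\eta_k,\qquad \eta_k{\restriction}j_l\mapsto\eta'_k\qquad(\eta_k\in u)$$
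to sections $\phi$ and $\phi'$. By (8), the two sides of the equation are the colours of $c\circ\phi$ and $c\circ\phi'$. Both lie in $B_l$, so the two sides are equal. ∎
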